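\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\mbox{-}\mathrm{gr}}

\begin{document}
\title[A direct proof of Chen's theorem]
{A direct proof of Chen's theorem on graded self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.-W. Chen proved that a well-graded self-injective artin algebra $A$ has the same category of graded modules as the trivial extension of its Beilinson algebra. We give a short proof in which the equivalence is a single Hom functor, built from one projective module and the Nakayama functor. The proof needs no regrading of $A$, no reduction to basic algebras and no twisting by automorphisms.
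\end{abstract}

\maketitle

\section{Introduction}

Let $A=A_0\oplus A_1\oplus\cdots\oplus A_c$ be a graded artin algebra over a commutative artinian ring $R$, with $c\geq 1$ and $A_c\neq 0$. Following \cite{C}, its \emph{Beilinson algebra} is the algebra of $c\times c$ matrices
$$\mathrm{b}(A)=\begin{pmatrix} A_0 & A_1 & \cdots & A_{c-1}\\
0 & A_0 & \cdots & A_{c-2}\\
\vdots & \vdots & \ddots & \vdots\\
0 & 0 & \cdots & A_0\end{pmatrix}.$$
One calls $A$ \emph{well-graded} if $eA_c\neq 0\neq A_ce$ for all nonzero idempotents $e\in A_0$. We write $A\gr$ for the category of finitely generated graded left $A$-modules and maps of degree zero, $\Hom$ for its morphism spaces, and $M(d)$ for the shift given by $M(d)_n=M_{n+d}$.

\vskip 5pt

Let $D$ be the Matlis duality over $R$. For an artin $R$-algebra $B$, the dual $D(B)$ is a $B$-bimodule by $(bf)(x)=f(xb)$ and $(fb)(x)=f(bx)$. The \emph{trivial extension} $T(B)=B\oplus D(B)$ is the graded algebra which has $B$ in degree $0$ and this bimodule in degree $1$.

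\vskip 5pt

The purpose of this note is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{C}.

\begin{thm}[Chen]\label{main}
If $A$ is well-graded and self-injective, then the categories $A\gr$ and $T(\mathrm{b}(A))\gr$ are equivalent.
\end{thm}

We show that an equivalence is given by
$$F(M)=\bigoplus_{n\in\mathbb{Z}}\Hom(P,\nu^nM),\qquad P=A\oplus A(1)\oplus\cdots\oplus A(c-1),$$
where $\nu$ is the Nakayama functor. Note that $F$ turns $\nu$ into the degree shift. Together with a theorem of Happel \cite{H}, Theorem \ref{main} relates the stable category of $A\gr$ to the derived category of $\mathrm{b}(A)$; see \cite{C}, and see \cite{Y} for an approach to the stable category by tilting theory.

\vskip 5pt

The proof in \cite{C} is a chain of equivalences. It groups the degrees of $A$ into blocks of length $c$, passes to a basic algebra, recognizes the result as a trivial extension twisted by an automorphism, removes the twist, and returns from the basic algebra. For graded Frobenius algebras over a field, see also \cite{MM}.

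The work closest to ours is that of Guo \cite[Section 5]{Guo}, who considers orbit algebras of the Nakayama functor in this context; the method goes back to Hughes and Waschb\"usch \cite{HW}. Guo assumes that $A$ is a basic algebra over an algebraically closed field, with $A_0$ semisimple and $A$ generated by $A_1$ over $A_0$. Using bound quivers, he identifies the orbit algebra with a twisted trivial extension of $\mathrm{b}(A)$, and the smash product of $A$ with the repetitive algebra of $\mathrm{b}(A)$.

Thus the idea of an orbit algebra is not new here, and neither is the Morita argument in Lemma \ref{morita} (compare \cite[Chapter II \S 2]{ARS} and \cite{S}). The simplification comes from computing the orbit algebra $F(P)$ by the duality $\Hom(Y,\nu X)\simeq D\Hom(X,Y)$ alone. This formula forces $F(P)$ into degrees $0$ and $1$, and its naturality says precisely that $F(P)$ is the \emph{untwisted} trivial extension. No hypothesis on $R$ or $A_0$ is needed, and no step of Chen's chain has to be carried out.

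\section{The Proof of Theorem \ref{main}}

From now on $A$ is self-injective. We first recall the standard facts that we use.

The category $A\gr$ is Krull--Schmidt, and its indecomposable projective objects are the modules $Ae(d)$ with $e\in A_0$ a primitive idempotent and $d\in\mathbb{Z}$ (\cite[Section 5]{GG}). Duals are graded by $D(M)_n=D(M_{-n})$, and $M^*=\bigoplus_d\Hom(M,A(d))$ is the usual $A$-dual of $M$ with its natural grading. Over a self-injective artin algebra, $(-)^*$ is a duality between finitely generated left and right modules (\cite[Chapter IV \S 3]{ARS}). The same holds for graded modules, as the evaluation map $M\to M^{**}$ has degree zero. Hence the \emph{Nakayama functor} $\nu M=D(M^*)$ is an $R$-linear autoequivalence of $A\gr$, and
\begin{equation}\label{proj}
\nu(Ae(d))\simeq D(eA)(d).
\end{equation}
For $X$ projective we have $(X^*\otimes_AY)_0\simeq\Hom(X,Y)$, so the tensor--Hom adjunction gives an isomorphism
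\begin{equation}\label{dual}
\phi\colon \Hom(Y,\nu X)\stackrel{\sim}{\longrightarrow} D\Hom(X,Y),
\end{equation}
natural in $X$ and $Y$. We replace $A\gr$ by a skeleton. Then $\nu$ is bijective on objects, hence invertible, and $\nu^i\nu^j=\nu^{i+j}$ for all $i,j\in\mathbb{Z}$.

\vskip 5pt

Let $P$ be a projective object of $A\gr$. Put $F(M)_n=\Hom(P,\nu^nM)$, $F(M)=\bigoplus_{n\in\mathbb{Z}}F(M)_n$ and $\Lambda=F(P)$. For $a\in\Lambda_i$ and $u\in F(M)_n$ define
$$au=\nu^i(u)\circ a\in F(M)_{i+n}.$$
For $b\in\Lambda_j$, both $(ab)u$ and $a(bu)$ equal $\nu^{i+j}(u)\circ\nu^i(b)\circ a$. So $\Lambda$ is a graded algebra with $\Lambda_0=\End(P)^{\rm op}$, and $F(M)$ is a graded left $\Lambda$-module. A morphism $g\colon L\to M$ induces the $\Lambda$-linear map $F(g)$ which sends $u\in F(L)_n$ to $\nu^n(g)\circ u$. The functor $F$ is exact, because $P$ is projective and each $\nu^n$ is exact. We consider two conditions on $P$:
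\begin{enumerate}
\item[(a)] $\Hom(P,\nu^nP)=0$ for all $n<0$;
\item[(b)] every indecomposable projective object is a direct summand of some $\nu^nP$.
\end{enumerate}

\begin{lem}\label{orbit}
If {\rm (a)} holds, then $\Lambda\simeq T(\Lambda_0)$ as graded algebras.
\end{lem}

\begin{proof}
By \eqref{dual} we have $\Lambda_n\simeq D\Hom(\nu^{n-1}P,P)\simeq D(\Lambda_{1-n})$. So (a) gives $\Lambda=\Lambda_0\oplus\Lambda_1$. For $f\in\Lambda_1$ and $b,x\in\Lambda_0$, the naturality of $\phi$ in its two variables reads
\begin{align*}
\phi(bf)(x)&=\phi(f\circ b)(x)=\phi(f)(b\circ x)=\phi(f)(xb),\\
\phi(fb)(x)&=\phi(\nu(b)\circ f)(x)=\phi(f)(x\circ b)=\phi(f)(bx).
\end{align*}
That is, $\phi\colon\Lambda_1\to D(\Lambda_0)$ is an isomorphism of $\Lambda_0$-bimodules.
\end{proof}

\begin{lem}\label{morita}
If {\rm (a)} and {\rm (b)} hold, then $F\colon A\gr\to\Lambda\gr$ is an equivalence.
\end{lem}

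\begin{proof}
By definition $F(\nu^nP)=\Lambda(n)$, which is free on the element $1_P$ of degree $-n$. For $g\colon\nu^nP\to M$ we have $F(g)(1_P)=\nu^{-n}(g)$, and $g\mapsto\nu^{-n}(g)$ is a bijection onto $F(M)_{-n}$. Hence the map
$$\Hom(L,M)\longrightarrow\Hom_{\Lambda}(F(L),F(M))_0$$
is bijective whenever $L$ is a finite direct sum of modules $\nu^nP$. By (b), an arbitrary $L$ has a presentation $Q_1\to Q_0\to L\to 0$ by two such sums. As $F$ is exact, $F(L)$ is finitely generated. Moreover, on both sides of the displayed map the term for $L$ is the kernel of the map from the term for $Q_0$ to the term for $Q_1$. So $F$ is fully faithful.

Finally, $\Lambda$ is an artin algebra by Lemma \ref{orbit}. Thus every object of $\Lambda\gr$ is the cokernel of a map $F(Q_1)\to F(Q_0)$, with $Q_0$ and $Q_1$ sums as above. This map is of the form $F(g)$, and its cokernel is $F(\operatorname{Coker}g)$.
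\end{proof}

Well-gradedness enters only in the next lemma. For a nonzero graded module $M$, write $m(M)$ for the least $n$ with $M_n\neq 0$.

\begin{lem}\label{degree}
If $A$ is well-graded, then $P=\bigoplus_{i=0}^{c-1}A(i)$ satisfies {\rm (a)} and {\rm (b)}.
\end{lem}

\begin{proof}
Let $X\simeq Ae(d)$ be an indecomposable projective object. Then $m(X)=-d$, so $X$ is a direct summand of $P$ if and only if $-c<m(X)\leq 0$. Since $eA_c\neq 0$, formula \eqref{proj} gives $m(\nu X)=m(X)-c$. The autoequivalence $\nu$ permutes the indecomposable projective objects, and therefore
$$m(\nu^nX)=m(X)-nc\qquad\mbox{for all } n\in\mathbb{Z}.$$
Hence some $\nu^nX$ is a direct summand of $P$, which proves (b). Also, for $n<0$ the module $\nu^nP$ lies in positive degrees, whereas $P$ is generated in degrees $\leq 0$. This proves (a).
\end{proof}

\begin{rem}
The argument reaches beyond the well-graded case; this is not needed for Theorem \ref{main}. Suppose only that $A$ is self-injective and that $eA\not\subseteq A_0$ for each primitive idempotent $e\in A_0$. By \eqref{proj} we then have $1\leq m(X)-m(\nu X)\leq c$ for each indecomposable projective $X$. So each $\nu$-orbit of such modules contains exactly one $X$ with $m(X)\leq 0<m(\nu^{-1}X)$. These $X$ satisfy $-c<m(X)\leq 0$, so they are finite in number. Their direct sum $P$ satisfies (a) and (b), for the same reasons as in Lemma \ref{degree}. Lemmas \ref{orbit} and \ref{morita} now give $A\gr\simeq T(\End(P)^{\rm op})\gr$.
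\end{rem}

\vskip 5pt

\noindent{\bf Proof of Theorem \ref{main}.}\quad Take $P=\bigoplus_{i=0}^{c-1}A(i)$. The three lemmas give $A\gr\simeq\Lambda\gr$ and $\Lambda\simeq T(\End(P)^{\rm op})$. The morphisms $A(i)\to A(j)$ are the right multiplications by the elements of $A_{j-i}$. Thus the endomorphisms of $P$ are the matrices $(a_{ij})_{0\leq i,j<c}$ with $a_{ij}\in A_{j-i}$, acting on row vectors from the right. In other words, $\End(P)^{\rm op}\simeq\mathrm{b}(A)$.\hfill$\square$

\end{document}
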